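\documentclass[]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}

\title[KMT approximation on isoradial graphs and Voronoi tessellations]{Koml\'os--Major--Tusn\'ady approximation on \\ isoradial graphs and Voronoi tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

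\begin{abstract}
We couple the geometric random walk on an isoradial graph of mesh size $h$ with a Brownian motion so that the two paths stay within distance $O(h\log(T/h^2))$ up to time $T$, with exponential tails on the scale $h$. This is the rate of the Koml\'os--Major--Tusn\'ady theorem for independent increments, and it is optimal. The result needs no periodicity, no bound on angles or degrees, and no time change. It holds for all Voronoi tessellations with cells of bounded diameter, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The simple random walk is much closer to Brownian motion than Donsker's theorem reveals. By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, the walk $X$ on $h\mathbb{Z}$, run at diffusive speed, and a Brownian motion $B$ can be coupled so that
\begin{equation}\label{eq:kmt}
\PP\Big[\sup_{t\le T}|X_t-B_t|\ge Ch\log\big(2+T/h^2\big)+r\Big]\le e^{-cr/h}\qquad\text{for all } T,r\ge 0 .
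\end{equation}
Much less is known on graphs without translation invariance. For isoradial graphs with bounded angles, Schwarz, Sturm and Wardetzky \cite{SSW} proved an invariance principle, a large deviation principle, and the analogue
\begin{equation}\label{eq:varadhan}
\lim_{h\to0}-2t\log p_t(x,y)=|x-y|^2\ ,\qquad t=\tau h^\beta,\quad 0<\beta<1,
\end{equation}
of Varadhan's formula \cite{Varadhan} for the discrete heat kernel. They also found that the graph distance takes over for $\beta>1$. We show that behind these results lies the full approximation \eqref{eq:kmt}, and that it holds far beyond isoradial graphs.

More precisely, take any Voronoi tessellation of $\R^n$ whose cells have diameter at most $h$. Let $X$ be the walk generated by half its geometric Laplacian, see Definition~\ref{def:laplacian}. In the plane this is the cotan Laplacian of the Delaunay triangulation, and isoradial graphs are a special case. Our main result, Theorem~\ref{thm:main}, states that \emph{\eqref{eq:kmt} holds with constants depending only on $n$}. The cells may be arbitrarily small or thin, and the degrees and jump rates may be unbounded. The theorem also covers bridges and a larger class of orthogonal tessellations. For the Poisson--Voronoi tessellation it gives a quenched coupling with polylogarithmic error.

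The tail $e^{-cr/h}$ explains the threshold $\beta=1$. A macroscopic Brownian displacement in time $t$ has probability $e^{-O(1/t)}$, so the coupling error is negligible when $t\gg h$. Proposition~\ref{prop:optimal} shows that neither this tail nor the logarithm can be improved, on any isoradial graph with bounded angles. We do not identify the graph-dependent limit in \eqref{eq:varadhan} at $\beta=1$, but we bound its distance from the Euclidean value.

The main tool is a comparison of $p_t$ with the Gaussian kernel $g_t$ up to ballistic distances (Theorem~\ref{thm:heat}):
\begin{equation}\label{eq:intro-heat}
\Big|\log\frac{p_t(x,y)}{g_t(y-x)}\Big|\le C(\eps+\eps^2)\ ,\qquad \eps=\frac{h}{\sqrt t}\Big(1+\frac{|x-y|^2}{t}\Big).
\end{equation}
The usual Cram\'er term $h|x-y|^3/t^2$ is absent, because the walk is reversible. This matters for the coupling. Estimates of the form \eqref{eq:intro-heat} are stable under conditioning on a coordinate, so a one-dimensional quantile inequality can be applied coordinate by coordinate without loss. To prove \eqref{eq:intro-heat} without ellipticity, we bound the exponentially tilted kernel by induction on the size of the tilt. We then compare it with the Gaussian on smooth functions, and remove the smoothness by passing to a high power of the semigroup.

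Multidimensional versions of \eqref{eq:kmt} for independent increments are due to Einmahl \cite{Einmahl} and Zaitsev \cite{Zaitsev}. Extensions to dependent sequences rely on weak dependence or regeneration, see e.g.\ \cite{BLW,MR}, and neither is available on a fixed aperiodic graph. The martingale embedding of \cite{Strassen} yields only errors of order $T^{1/4}$. We take the dyadic construction from \cite{KMT} and the triangular map from \cite{Rosenblatt}; both are also used in \cite{Einmahl,Zaitsev}. Lemma~\ref{lem:quantile} is modelled on Tusn\'ady's inequality, see \cite{BM}. Couplings of bridges were derived from local limit theorems in \cite{LTF,DW}, and in \cite{LTF} they are the key to the approximation of the Brownian loop soup.

Potential theory on isoradial graphs goes back to \cite{Duffin} and was developed in \cite{Kenyon,CS}. Convergence to Brownian motion modulo time change was proved for orthogonal tilings in \cite{BG}, following work on orthodiagonal maps \cite{GJN}. Diffusive limits on non-degenerate tessellations are studied in \cite{HT}, and a strong coupling for a class of Voronoi networks is used in \cite{CD}. To our knowledge, the logarithmic rate was not known for general isoradial graphs, even with bounded angles. Our analytic tools originate in Nash's method \cite{Nash}, Davies' exponential tilting \cite{Davies}, and the flux estimates and Sobolev inequalities of finite volume theory \cite{EGH}.

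\section{Preliminaries}

\subsection{Orthogonal tessellations}
Let $(D_u)_{u\in V}$ be a locally finite family of compact convex polytopes with disjoint interiors that covers $\R^n$. Each cell $D_u$ is indexed by a point $u$ of its interior and has volume $A_u$. We write $u\sim v$, and call $\{u,v\}$ an edge, if $\sigma_{uv}=D_u\cap D_v$ has positive $(n-1)$-dimensional measure $|\sigma_{uv}|$. For $z\in\R^n$, let $\pi(z)$ be a vertex whose cell contains $z$, chosen measurably. The following two assumptions are in force throughout.

\begin{assumption}\label{ass:orth}
All cells have diameter at most $h$. For $u\sim v$, the vector $\nu_{uv}=(v-u)/|v-u|$ is the outer normal of $D_u$ along $\sigma_{uv}$.
\end{assumption}

\begin{assumption}\label{ass:trace}
There is $\Lambda<\infty$ such that $\sum_{v\sim u}|\sigma_{uv}|\,|v-u|\le\Lambda A_u$ for all $u\in V$.
\end{assumption}

\begin{example}
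If every $\sigma_{uv}$ lies in the perpendicular bisector of $u$ and $v$, then decomposing $D_u$ into cones gives $\sum_{v\sim u}|\sigma_{uv}||v-u|=2nA_u$. Both assumptions therefore hold, with $\Lambda=2n$, for the Voronoi cells of any locally finite set whose cells have diameter at most $h$. They also hold for the dual faces of any locally finite isoradial graph whose circumcircles have diameter $h$ and centres inside their faces.
\end{example}

Unless stated otherwise, $c,C>0$ depend only on $n$ and $\Lambda$ and may change from line to line. All statements are invariant under diffusive scaling. \emph{We therefore take $h=1$ in the remainder of this section and in all proofs involving a single tessellation.} Edges then have length at most $2$.

\subsection{Geometric Graph Laplacian}

\begin{definition}\label{def:laplacian}
For $u\sim v$ put $\omega_{uv}=|\sigma_{uv}|/|v-u|$. The geometric Laplacian of $f:V\to\R$ is
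\[
\Delta f(u)=\frac1{A_u}\sum_{v\sim u}\omega_{uv}\big(f(v)-f(u)\big).
\]
\end{definition}

On isoradial graphs this is the operator of \cite{CS,SSW}. The divergence theorem and Assumption~\ref{ass:trace} give
\begin{equation}\label{eq:moments}
\sum_{v\sim u}\omega_{uv}(v-u)=0\ ,\qquad \sum_{v\sim u}\omega_{uv}|v-u|^2\le\Lambda A_u .
\end{equation}
By Taylor's formula, every $\varphi\in C^2(\R^n)$ thus satisfies
\begin{equation}\label{eq:taylor}
|\Delta\varphi(u)|\le C\sup_{|z-u|\le2}|\nabla^2\varphi(z)| .
\end{equation}

We identify $f:V\to\R$ with $f\circ\pi$, so that $\|f\|_p$ and $\langle f,g\rangle$ refer to the weights $A_u$. Summing over edges, we set
\[
\cE(f)=\sum_{\{u,v\}}\omega_{uv}(f(v)-f(u))^2\ ,\qquad \TV(f)=\sum_{\{u,v\}}|\sigma_{uv}|\,|f(v)-f(u)| .
\]
The second quantity is the total variation of $f\circ\pi$ on $\R^n$.

\begin{lemma}\label{lem:nash}
For finitely supported $f$,
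\[
\TV(f^2)\le C\,\cE(f)^{1/2}\|f\|_2\qquad\text{and}\qquad \|f\|_2^{2+4/n}\le C\,\cE(f)\,\|f\|_1^{4/n}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and Assumption~\ref{ass:trace}. With $q=2n/(n-1)$, the Sobolev inequality for functions of bounded variation gives $\|f\|_q^2\le C\TV(f^2)$. Insert both bounds into H\"older's inequality $\|f\|_2^{n+1}\le\|f\|_1\|f\|_q^n$.
\end{proof}

\subsection{Discrete Heat Kernels}
Let $X$ be the continuous-time random walk with generator $\frac12\Delta$. Its heat kernel $p_t(u,v)=\PP_u[X_t=v]/A_v$ is symmetric, and positive for $t>0$. We extend it by $p_t(z,z')=p_t(\pi(z),\pi(z'))$. The extension satisfies the Chapman--Kolmogorov equation with respect to Lebesgue measure. Finally, $g_t(z)=(2\pi t)^{-n/2}e^{-|z|^2/2t}$.

\begin{lemma}\label{lem:martingale}
The walk does not explode. For $|\xi|\le2$, the process $\exp(\xi\cdot X_t-C|\xi|^2t)$ is a supermartingale, and
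\begin{equation}\label{eq:osc}
\PP_u\Big[\sup_{s\le t}|X_s-u|\ge r\Big]\le C\exp\big(-c\min\{r^2/t,\,r\}\big)\qquad\text{for } r,t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Stop the walk when it leaves a ball, which contains finitely many vertices. The stopped process is a supermartingale by \eqref{eq:taylor}. The maximal inequality, optimized over $\xi$ in the coordinate directions, gives \eqref{eq:osc} uniformly in the ball. This excludes explosion, and Fatou's lemma removes the stopping.
\end{proof}

\section{Coupling with Brownian Motion}

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:orth} and \ref{ass:trace} hold, and let $u\in V$.
\begin{enumerate}
\item[(a)] The walk $X$ and a standard Brownian motion $B$, both started at $u$, can be coupled on $[0,\infty)$ so that for all $T,r\ge0$
\[
\PP\Big[\sup_{t\le T}|X_t-B_t|\ge Ch\log\big(2+T/h^2\big)+r\Big]\le e^{-cr/h}.
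\]
\item[(b)] Let $T\ge Ch^2$ and $v\in V$ with $|u-v|\le cT/h$. The walk conditioned on $X_T=v$ and the Brownian bridge $B$ from $u$ to $v$ in time $T$ can be coupled so that for all $r\ge0$
\[
\PP\Big[\sup_{t\le T}|X_t-B_t|\ge Ch\Big(\log\big(2+T/h^2\big)+\frac{|u-v|^2}{T}\Big)+r\Big]\le e^{-cr/h}.
\]
\end{enumerate}
\end{theorem}

We state the two ingredients in Section~\ref{ssec:ingredients} and combine them in Section~\ref{ssec:dyadic}. Their proofs are deferred to Sections~\ref{ssec:quantile} and \ref{sec:heat}.

\subsection{Heat kernel and quantile estimates}\label{ssec:ingredients}

\begin{theorem}\label{thm:heat}
Let $z,z'\in\R^n$ and $\eps=ht^{-1/2}(1+|z-z'|^2/t)$. If $t\ge Ch^2$ and $|z-z'|\le ct/h$, then
\begin{equation}\label{eq:llt}
\Big|\log\frac{p_t(z,z')}{g_t(z'-z)}\Big|\le C(\eps+\eps^2).
\end{equation}
Moreover, for all $z,z'$ and $t\ge h^2$,
\begin{equation}\label{eq:tail}
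p_t(z,z')\le Ct^{-n/2}\exp\big(-c\min\{|z-z'|^2/t,\ |z-z'|/h\}\big).
\end{equation}
\end{theorem}

Let $\rho$ be a positive probability density on $\R^n$ and let $\Phi$ be the standard normal distribution function. The \emph{triangular map} $w=\Psi_\rho(z)$ is defined recursively: $w_k$ is the $\Phi(z_k)$-quantile of the $k$-th coordinate under $\rho$, conditioned on the preceding coordinates being $w_1,\dots,w_{k-1}$. If $Z$ is a standard Gaussian vector, then $\Psi_\rho(Z)$ has density $\rho$.

\begin{lemma}\label{lem:quantile}
Let $a\ge1$ and $\delta,c_0,C_0>0$. Put $\eps(w)=\delta(a+|w|^2)$ and suppose that
\begin{enumerate}
\item[(i)] $|\log(\rho(w)/g_1(w))|\le C_0(\eps(w)+\eps(w)^2)$ whenever $a+|w|^2\le c_0\delta^{-2}$,
\item[(ii)] $\rho(w)\le\exp(C_0a-c_0\min\{|w|^2,|w|/\delta\})$ for all $w$.
\end{enumerate}
Then there are $c,C>0$, depending only on $n,c_0,C_0$, such that
\[
|\Psi_\rho(z)-z|\le C\delta(a+|z|^2)\qquad\text{whenever } a+|z|^2\le c\delta^{-2}.
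\]
\end{lemma}

\subsection{Dyadic construction}\label{ssec:dyadic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first fix $T\ge2$ and treat the walk and the bridge together. Write $T=2^N\tau$ with $\tau\in[1,2)$. A \emph{dyadic interval} is an interval of length at least $\tau$ obtained from $[0,T]$ by repeated bisection.

\emph{Construction.} For $s\in\{\tau,2\tau,\dots,T\}$, let $Y_s$ be uniform in the cell of $X_s$, independently given $X$. Put $Y_0=u$, and for the bridge put $Y_T=v$ instead. Then $|Y_s-X_s|\le1$, and $Y$ is a Markov chain, or its bridge, with transition densities $p_t(z,z')$. Write
\[
Y_T=u+\sqrt T\,W_*\ ,\qquad B_T=u+\sqrt T\,Z_* .
\]
For a dyadic interval $I=[s_-,s_+]$ of length $|I|>\tau$ with midpoint $s$, write
\begin{equation}\label{eq:midpoint}
Y_s=\tfrac12(Y_{s_-}+Y_{s_+})+\tfrac12\sqrt{|I|}\,W_I\ ,\qquad
B_s=\tfrac12(B_{s_-}+B_{s_+})+\tfrac12\sqrt{|I|}\,Z_I .
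\end{equation}
The $Z_I$ are independent standard Gaussian vectors. For the walk, $Z_*$ is a further such vector, and for the bridge $W_*=Z_*=(v-u)/\sqrt T$.

Starting from $B$, we generate $Y$ from coarse to fine scales. For the walk, $W_*$ is the image of $Z_*$ under the triangular map of its density. Then we set $W_I=\Psi_{\rho_I}(Z_I)$, where $\rho_I$ is the conditional density of $W_I$ given $Y_{s_-}$ and $Y_{s_+}$. By the Markov property, $Y$ has the correct law. Finally we sample $X$ from its conditional law given $Y$. This gives the coupling.

\emph{One bisection.} Put $t=|I|/2$, $y_\pm=Y_{s_\pm}$ and $U_I=|y_+-y_-|/\sqrt{|I|}$. With $y=\frac12(y_-+y_+)+\sqrt{t/2}\,w$,
\[
\rho_I(w)=(t/2)^{n/2}\,\frac{p_t(y_-,y)\,p_t(y,y_+)}{p_{2t}(y_-,y_+)} .
\]
The same expression with $g$ in place of $p$ equals $g_1(w)$. So \eqref{eq:llt} gives hypothesis (i) of Lemma~\ref{lem:quantile} with $\delta=t^{-1/2}$ and $a=1+U_I^2$. If $a\le ct$, then \eqref{eq:llt} also bounds the denominator from below by $t^{-n/2}e^{-Ca}$. One of the points $y_\pm$ has distance at least $\sqrt{t/2}\,|w|$ from $y$, so \eqref{eq:tail} gives (ii). Hence
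\begin{equation}\label{eq:one-step}
\sqrt{|I|}\,|W_I-Z_I|\le C\big(1+U_I^2+|Z_I|^2\big)\qquad\text{whenever } 1+U_I^2+|Z_I|^2\le c|I| .
\end{equation}
The same bound holds for $W_*$ and $Z_*$, with $T$ in place of $|I|$ and $0$ in place of $U_I$.

\emph{Summation over scales.} A \emph{branch} is a nested sequence $[0,T]=I_0\supset\dots\supset I_{N-1}$ of dyadic intervals with $|I_k|=2^{-k}T$. Along a branch we write $Z_k,W_k,U_k$ for the quantities attached to $I_k$, and we put $Z_{-1}=Z_*$ and $W_{-1}=W_*$. Let $x\ge0$ and
\[
S=C_1(N+x)+\vartheta\ ,
\]
where $\vartheta=|u-v|^2/T$ for the bridge and $\vartheta=0$ for the walk. A standard Gaussian vector $Z$ satisfies $\EE e^{|Z|^2/4}=2^{n/2}$, and there are at most $2^N$ branches. For large $C_1$, the event
\begin{equation}\label{eq:good}
\sum_{k=-1}^{N-1}(1+|Z_k|^2)\le S\qquad\text{along every branch}
\end{equation}
therefore has probability at least $1-\frac12e^{-x}$. We work on this event.

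Call a dyadic interval \emph{long} if its length is at least $C_2S$, where $C_2$ is a large constant. We claim that if $I_k$ is long, then
\begin{equation}\label{eq:U}
U_k\le2\sum_{j=-1}^{k-1}\big(\tfrac34\big)^{k-1-j}(1+|Z_j|).
\end{equation}
For $k=0$ this follows from $U_0=|W_{-1}|$ and \eqref{eq:one-step}. If \eqref{eq:U} holds up to $k$, then Young's inequality and \eqref{eq:good} give
\begin{equation}\label{eq:Usum}
\sum_{j=0}^kU_j^2\le128\,S .
\end{equation}
For large $C_2$, the bound \eqref{eq:one-step} thus applies to $I_k$ and yields $|W_k-Z_k|\le\frac1{20}(1+U_k+|Z_k|)$. By \eqref{eq:midpoint},
\[
U_{k+1}\le\frac{U_k+|W_k|}{\sqrt2}\le\tfrac34U_k+1+|Z_k| ,
\]
which completes the induction.

By \eqref{eq:midpoint}, the error $|Y-B|$ at the midpoint of $I$ exceeds the larger of the errors at its endpoints by at most $\frac12\sqrt{|I|}\,|W_I-Z_I|$. Summing \eqref{eq:one-step} along a branch and using \eqref{eq:good} and \eqref{eq:Usum}, we obtain $|Y_s-B_s|\le CS$ at the endpoints and midpoints of all long intervals.

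\emph{Short intervals.} These times, together with $0$ and $T$, cut $[0,T]$ into at most $2^N$ deterministic intervals of length at most $C_2S$. For the unconditioned walk, \eqref{eq:osc} shows that the oscillation of $X$ on such an interval exceeds $KS$ with probability at most $Ce^{-cKS}$, for $K\ge C_2$. On $[0,T/2]$, the law of the bridge has density at most
\[
\sup_z p_{T/2}(z,v)/p_T(u,v)\le Ce^{C\vartheta}
\]
with respect to the law of the walk, by Theorem~\ref{thm:heat}. The interval $[T/2,T]$ is handled by time reversal. The same estimates hold for $B$. Taking $K$ large and a union bound, we get
\begin{equation}\label{eq:finite}
\PP\Big[\sup_{t\le T}|X_t-B_t|\ge C(N+x+\vartheta)\Big]\le e^{-x}\qquad\text{for all }x\ge0 .
\end{equation}
This proves (b).

\emph{Infinite horizon.} Cut $[0,\infty)$ into consecutive blocks of lengths $2^{2^k}$, $k\ge0$. On each block, conditionally on the past, apply the above coupling from the current position of $X$, and use it to extend $X$ and the increments of $B$. The resulting processes have the correct laws. Let $e_k$ be the largest discrepancy between their increments on block $k$. By \eqref{eq:finite}, the conditional expectation of $e^{ce_k}$ given the past is at most $e^{C2^k}$. If $T$ lies in block $m$, then $2^m\le C\log(2+T)$. Hence
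\[
\EE\exp\Big(c\sup_{t\le T}|X_t-B_t|\Big)\le\EE\exp\Big(c\sum_{k\le m}e_k\Big)\le(2+T)^C ,
\]
and Markov's inequality gives (a).
\end{proof}

Since no lower bound on the cells is needed, the theorem applies to random tessellations.

\begin{corollary}
Consider the Voronoi tessellation of a unit Poisson process in $\R^n$. Almost surely, for every vertex $u$ and all sufficiently large $T$, the walk from $u$ can be coupled with a Brownian motion so that $\sup_{t\le T}|X_t-B_t|\le C(\log T)^{1+1/n}$ with probability at least $1-1/T$.
\end{corollary}

\begin{proof}
By the Borel--Cantelli lemma, for large $T$ every $z$ with $|z|\le4T$ lies within $C(\log T)^{1/n}$ of a Poisson point. Add all points of $\mathbb{Z}^n$ of norm greater than $3T$. The new Voronoi cells have diameter at most $h=C(\log T)^{1/n}$, and the jump rates from vertices of norm at most $2T$ are unchanged. Apply Theorem~\ref{thm:main} with $r=Ch\log T$ to the new walk. With probability at least $1-1/T$ the bound holds and $\sup_{t\le T}|B_t|\le T$. On this event the two walks can be taken to agree up to time $T$.
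\end{proof}

\subsection{Proof of the quantile estimate}\label{ssec:quantile}

\begin{proof}[Proof of Lemma~\ref{lem:quantile}]
We may assume that $\delta$ is small, since otherwise the claim is empty. Fix $k\le n$, $w'\in\R^{k-1}$ and $x\ge0$. Let $H^\pm(x)$ be the integral of $\rho(w',w_k,w'')$ over $\pm w_k>x$ and $w''\in\R^{n-k}$. Let $H_0(x)$ be the corresponding integral of $g_1$, and put $b_x=a+|w'|^2+x^2$. We first show that, for a small constant $c_1$,
\begin{equation}\label{eq:H}
|\log(H^\pm(x)/H_0(x))|\le C(\delta b_x+\delta^2b_x^2)\qquad\text{if } b_x\le c_1\delta^{-2}.
\end{equation}

It suffices to treat $H^+$. Substitute $(w_k,w'')=(x+y_1,y'')$ and $y=(y_1,y'')$. The Gaussian integrand, divided by $H_0(x)$, defines a probability measure $\mu$ with density proportional to $e^{-xy_1-|y|^2/2}$ on $\{y_1>0\}$. Under $\mu$, the norm $|y|$ is stochastically smaller than that of a standard Gaussian vector.

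Let $c_2$ be small. For $|y|\le c_2/\delta$, hypothesis (i) applies and gives
\[
|\log(\rho/g_1)|\le C(\delta b_x+\delta^2b_x^2)+\chi(y)\ ,\qquad \chi(y)=C(\delta|y|^2+\delta^2|y|^4)\le|y|^2/4 .
\]
Since $|e^{\pm\chi}-1|\le\chi e^{\chi}$, the integrals of $e^{\pm\chi}$ over this region with respect to $\mu$ are $1+O(\delta)$. By (ii), the region $|y|>c_2/\delta$ contributes at most $C\exp(C_0a-c\delta^{-2})$ to $H^+(x)$. As $H_0(x)\ge e^{-Cb_x}$, this is at most $C\delta H_0(x)$ if $c_1$ is small enough. This proves \eqref{eq:H}.

Dividing by $H^+(0)+H^-(0)$, we find that the conditional tails of the $k$-th coordinate satisfy
\begin{equation}\label{eq:cond-tail}
\rho\big[\pm w_k>x\mid w'\big]=\Phi(-x)\exp\big(O(\delta b_x+\delta^2b_x^2)\big).
\end{equation}
Now let $w=\Psi_\rho(z)$ and $w'=(w_1,\dots,w_{k-1})$. By symmetry assume $z_k\ge0$. Put $b=a+|w'|^2+z_k^2$ and $r=K\delta b$, where $K$ is a large constant. Suppose that $\delta^2b\le\min\{K^{-2},c_1/4\}$. Then $b_x\le4b$ for $0\le x\le z_k+r$. For these $x$, the exponent in \eqref{eq:cond-tail} is at most $C(r+r^2)/K$ in absolute value. On the other hand,
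\[
\Phi(-x-r)\le\Phi(-x)\,e^{-c(r+r^2)}\qquad\text{for all }x\ge0 .
\]
For large $K$, the conditional tail at $z_k+r$ is therefore at most $\Phi(-z_k)$, so $w_k\le z_k+r$. If $z_k\ge r$, the same comparison gives $w_k\ge z_k-r$. If $z_k<r$, the conditional probability of $(-\infty,-r)$ is at most $\frac12\le\Phi(z_k)$, so $w_k\ge-r$. In all cases $|w_k-z_k|\le2K\delta b$.

We conclude by induction on $k$. If the lemma holds for the first $k-1$ coordinates and $a+|z|^2\le c\delta^{-2}$, then $|w'|\le|z|+C(a+|z|^2)^{1/2}$. Thus $b\le C(a+|z|^2)$, and the above argument applies after decreasing $c$.
\end{proof}

\section{Gaussian Asymptotics}\label{sec:heat}

In this section we prove Theorem~\ref{thm:heat}. For $\xi\in\R^n$ define the tilted kernel
\[
q^\xi_t(u,v)=p_t(u,v)\exp\big(\xi\cdot(v-u)-t|\xi|^2/2\big)=q^{-\xi}_t(v,u).
\]
It is the kernel of a semigroup $Q^\xi_t$ with generator
\[
L_\xi f(u)=\frac1{2A_u}\sum_{v\sim u}\omega_{uv}\big(e^{\xi\cdot(v-u)}f(v)-f(u)\big)-\frac{|\xi|^2}2f(u).
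\]
Its continuous counterpart $G^\xi_t$ has kernel $g_t(z'-z-t\xi)$ and generator $\cL_\xi=\frac12\operatorname{div}\nabla+\xi\cdot\nabla$. For $\kappa\in[0,1]$, we call $\varphi\in C^3(\R^n)$ \emph{$\kappa$-smooth} if $|\varphi|\le1$ and $|\nabla^j\varphi|\le\kappa^j$ for $j=1,2,3$. For such $\varphi$ and $|\xi|\le2$, the bound \eqref{eq:taylor} gives
\begin{equation}\label{eq:pointwise}
|L_\xi\varphi(u)-\cL_\xi\varphi(u)|\le C(\kappa^2+|\xi|^2).
\end{equation}

\subsection{Consistency of the tilted generator}
On average, the error in \eqref{eq:pointwise} is much smaller.

\begin{lemma}\label{lem:consistency}
Let $|\xi|\le2$. For finitely supported $f$,
\begin{equation}\label{eq:energy}
\langle f,L_\xi f\rangle\le-\tfrac14\cE(f)+C|\xi|^4\|f\|_2^2 .
\end{equation}
If $\|f\|_1<\infty$ and $\varphi$ is $\kappa$-smooth, then
\begin{equation}\label{eq:consistency}
\Big|\sum_uA_uf(u)\big(L_\xi\varphi-\cL_\xi\varphi\big)(u)\Big|\le C(\kappa^2+|\xi|^2)\Big(\TV(f)+(\kappa+|\xi|^2)\|f\|_1\Big).
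\end{equation}
\end{lemma}

\begin{proof}
A \emph{flux of size $b$} is an antisymmetric function $F_{uv}$ on the edges with $|F_{uv}|\le b|\sigma_{uv}|$. For finitely supported $f$, summation by parts gives
\begin{equation}\label{eq:flux}
\Big|\sum_uf(u)\sum_{v\sim u}F_{uv}\Big|\le b\TV(f).
\end{equation}
Abbreviate $s=\xi\cdot(v-u)$. By the divergence theorem, $|\xi|^2A_u=\sum_{v\sim u}\int_{\sigma_{uv}}(\xi\cdot\nu_{uv})\,\xi\cdot(z-u)\,dz$. With \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:isotropy}
\sum_{v\sim u}\omega_{uv}(\cosh s-1)-|\xi|^2A_u=\sum_{v\sim u}F_{uv}+O(|\xi|^4A_u),
\end{equation}
where
\[
F_{uv}=\int_{\sigma_{uv}}(\xi\cdot\nu_{uv})\;\xi\cdot\Big(\frac{u+v}2-z\Big)dz
\]
is a flux of size $|\xi|^2$. Next,
\[
\langle f,L_\xi f\rangle=-\tfrac12\cE(f)+\sum_{\{u,v\}}\omega_{uv}(\cosh s-1)f(u)f(v)-\tfrac12|\xi|^2\|f\|_2^2 .
\]
Use $2f(u)f(v)\le f(u)^2+f(v)^2$, followed by \eqref{eq:isotropy} and \eqref{eq:flux}. The last two terms are then at most $|\xi|^2\TV(f^2)+C|\xi|^4\|f\|_2^2$. Lemma~\ref{lem:nash} and Young's inequality give \eqref{eq:energy}.

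For \eqref{eq:consistency}, first let $f$ be finitely supported. We split $e^s=1+s+(\sinh s-s)+(\cosh s-1)$ in $2A_uL_\xi\varphi(u)$ and treat the four terms separately.
\begin{enumerate}
\item The sum $\sum_v\omega_{uv}(\varphi(v)-\varphi(u))$ differs from $\int_{D_u}\operatorname{div}\nabla\varphi=\sum_v\int_{\sigma_{uv}}\nabla\varphi\cdot\nu_{uv}$ by the sum of a flux of size $C\kappa^2$.
\item By \eqref{eq:moments}, $\sum_v\omega_{uv}s\,\varphi(v)=\sum_v|\sigma_{uv}|(\xi\cdot\nu_{uv})(\varphi(u)+\varphi(v))$. This differs from $2\int_{D_u}\xi\cdot\nabla\varphi$ by the sum of a flux of size $C|\xi|\kappa$.
\item In $\sum_v\omega_{uv}(\sinh s-s)\varphi(v)$, replace $\varphi(v)$ by $\frac12(\varphi(u)+\varphi(v))$. The error is $O(|\xi|^3\kappa A_u)$, and what remains is the sum of a flux of size $C|\xi|^3$.
\item By \eqref{eq:isotropy},
\[
\sum_v\omega_{uv}(\cosh s-1)\varphi(v)-|\xi|^2A_u\varphi(u)=\varphi(u)\sum_vF_{uv}+O\big((|\xi|^4+|\xi|^2\kappa)A_u\big).
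\]
We apply \eqref{eq:flux} to $f\varphi$ and use $\TV(f\varphi)\le\TV(f)+C\kappa\|f\|_1$.
\end{enumerate}
Finally, $\int_{D_u}\cL_\xi\varphi=A_u\cL_\xi\varphi(u)+O((\kappa^3+|\xi|\kappa^2)A_u)$. Adding these errors gives \eqref{eq:consistency}.

For general $f$, multiply by a cutoff $\chi_R$ with values in $[0,1]$ and Lipschitz constant $1/R$, where $\chi_R\to1$. Then $\TV(\chi_Rf)\le\TV(f)+C\|f\|_1/R$, and the left-hand side converges by \eqref{eq:pointwise}.
\end{proof}

\subsection{Bounds on the tilted kernel}
For $\lambda\le2$ put
\[
M(\lambda,T)=\sup\big\{\|q^\xi_t(u,\cdot)\|_1:\ |\xi|\le\lambda,\ t\le T,\ u\in V\big\}\ge1 .
\]
The semigroup property and Lemma~\ref{lem:martingale} give
\begin{equation}\label{eq:M}
M(\lambda,kT)\le M(\lambda,T)^k\quad(k\in\mathbb{N})\ ,\qquad M(\lambda,T)\le e^{C\lambda^2T}.
\end{equation}
We need $M$ to stay bounded up to time $\lambda^{-4}$, rather than $\lambda^{-2}$. The next two lemmas are therefore stated in terms of $M$.

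\begin{lemma}\label{lem:tv}
Let $u\in V$ and write $q^\xi_s=q^\xi_s(u,\cdot)$. If $|\xi|\le\lambda\le2$ and $\lambda^4t\le16$, then
\begin{equation}\label{eq:L2}
\|q^\xi_t\|_2^2+\int_{t/2}^t\cE(q^\xi_s)\,ds\le CM(\lambda,t)^2\,t^{-n/2}.
\end{equation}
If $|\xi|\le\lambda\le1$, $t\ge1$ and $\lambda^4t\le1$, then
\begin{equation}\label{eq:tv}
\int_{t/2}^t\TV(q^\xi_s)\,ds\le CM(2\lambda,t)\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_s\le q^\xi_s$ be the tilted kernel of the walk killed on leaving a finite set. On that set, $\partial_sf_s=L_{-\xi}f_s$. By \eqref{eq:energy} and Lemma~\ref{lem:nash}, the function $y(s)=e^{-C|\xi|^4s}\|f_s\|_2^2$ satisfies
\[
y'\le-c\,\cE(f_s)\le-c\,M(\lambda,t)^{-4/n}y^{1+2/n}\qquad\text{for } s\le t .
\]
Hence $y(s)\le CM(\lambda,t)^2s^{-n/2}$ and $\int_{t/2}^t\cE(f_s)\,ds\le Cy(t/2)$. Exhausting $V$ and applying Fatou's lemma gives \eqref{eq:L2}.

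For \eqref{eq:tv}, let $\zeta$ range over the $2n$ coordinate vectors of length $t^{-1/2}$, and let $s\in[t/2,t]$. We have
\[
q^\xi_s(v)=q^{\xi+\zeta}_s(v)\exp\big(-\zeta\cdot(v-u-s\xi)+s/2t\big).
\]
Put $m(v)=\exp(-|v-u-s\xi|_\infty/\sqrt t)$, so that $\|m\|_2\le Ct^{n/4}$. On an edge $\{v,v'\}$, choose $\zeta$ to maximize $\zeta\cdot(v-u-s\xi)$. Then
\[
|q^\xi_s(v')-q^\xi_s(v)|\le Cm(v)\Big(|q^{\xi+\zeta}_s(v')-q^{\xi+\zeta}_s(v)|+t^{-1/2}|v'-v|\,q^{\xi+\zeta}_s(v)\Big).
\]
The Cauchy--Schwarz inequality and Assumption~\ref{ass:trace} now give
\[
\TV(q^\xi_s)\le Ct^{n/4}\sum_\zeta\Big(\cE(q^{\xi+\zeta}_s)^{1/2}+t^{-1/2}\|q^{\xi+\zeta}_s\|_2\Big).
\]
Integrate in $s$ and apply \eqref{eq:L2} with $\lambda'=2\max\{\lambda,t^{-1/2}\}$. This proves \eqref{eq:tv}, because either $\lambda'=2\lambda$, or $M(\lambda',t)\le C$ by \eqref{eq:M}.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $|\xi|\le\lambda\le1$, $t\ge1$ and $\lambda^4t\le1$. For $\kappa$-smooth $\varphi$ and $u\in V$,
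\[
\Big|\sum_vq^\xi_t(u,v)\varphi(v)A_v-G^\xi_t\varphi(u)\Big|\le CM(2\lambda,t)\,(\kappa^2+\lambda^2)\big(\sqrt t+(\kappa+\lambda^2)t\big).
\]
\end{lemma}

\begin{proof}
The functions $\varphi_s=G^\xi_{t-s}\varphi$ are $\kappa$-smooth. By Dynkin's formula, the difference in question equals
\[
\int_0^t\sum_vA_v\,q^\xi_s(u,v)\,(L_\xi\varphi_s-\cL_\xi\varphi_s)(v)\,ds .
\]
The formula is justified by \eqref{eq:pointwise} and the integrability of $\sup_{s\le t}e^{\xi\cdot X_s}$, which follows from Lemma~\ref{lem:martingale} applied to $2\xi$. For $s\le1$ use \eqref{eq:pointwise}. For $s\ge1$ use \eqref{eq:consistency}, and sum \eqref{eq:tv} over dyadic time intervals.
\end{proof}

We can now close the estimates.

\begin{proposition}\label{prop:bounded}
For $\lambda\le2$ we have $M(\lambda,t)\le Ce^{C\lambda^4t}$. For $|\xi|\le1$, $t>0$ and $u,v\in V$,
\begin{equation}\label{eq:sup}
q^\xi_t(u,v)\le Ct^{-n/2}e^{C|\xi|^4t}.
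\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:M} there is $C_1\ge2$ with $M(\lambda,\lambda^{-2})\le C_1$ for all $\lambda\le2$. Let $\eta\in(0,1]$ and put $M_\lambda=M(\lambda,\eta\lambda^{-4})$. Then $M_\lambda\le C_1$ for $\sqrt\eta\le\lambda\le2$. For $\lambda<\sqrt\eta$, apply Lemma~\ref{lem:weak} with $\varphi=1$ and $\kappa=0$ at the times $t\in[1,\eta\lambda^{-4}]$. Using \eqref{eq:M}, we get
\[
M_\lambda\le\max\big\{C_1,\ 1+C\sqrt\eta\,M_{2\lambda}^{16}\big\},
\]
where $C$ does not depend on $\eta$. Fix $\eta$ with $C\sqrt\eta\,C_1^{16}\le1$. Repeatedly halving $\lambda$ shows that $M_\lambda\le C_1$ for all $\lambda\le2$. Together with \eqref{eq:M}, this is the first claim.

If $|\xi|^4t\le1$, then \eqref{eq:sup} follows from \eqref{eq:L2} and $q^\xi_t(u,v)=\langle q^\xi_{t/2}(u,\cdot),q^{-\xi}_{t/2}(v,\cdot)\rangle$. Otherwise put $t_1=|\xi|^{-4}$. Then $q^\xi_t\le M(|\xi|,t)\sup q^\xi_{t_1}$, and the factor $(t/t_1)^{n/2}$ is absorbed by the exponential.
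\end{proof}

\subsection{Pointwise comparison}
From now on we regard $Q^\xi_t$ as an operator on functions on $\R^n$, with kernel $q^\xi_t(z,z')=q^\xi_t(\pi(z),\pi(z'))$. We write $\|\cdot\|_{p\to q}$ for operator norms between Lebesgue spaces. In particular, $\|\cdot\|_{1\to\infty}$ is the supremum norm of the kernel.

\begin{proposition}\label{prop:pointwise}
There is $\eps_0>0$ such that, whenever $\eps=t^{-1/2}+|\xi|^2\sqrt t\le\eps_0$,
\begin{equation}\label{eq:compare}
\big|q^\xi_t(z,z')-g_t(z'-z-t\xi)\big|\le C\eps\,t^{-n/2}\qquad\text{for all }z,z'\in\R^n .
\end{equation}
\end{proposition}

\begin{proof}
Assume first only that $t\ge4$ and $\eps\le1$. We drop $\xi$ from the notation and put $R_s=Q_s-G_s$. By Proposition~\ref{prop:bounded}, the operators $Q_s,G_s,R_s$ with $s\in[t/4,t]$ have norm at most $C$ on $L^1$ and on $L^\infty$. Their kernels are bounded by $Ct^{-n/2}$.

\emph{Smooth data.} For $\delta\in[1/t,1]$, let $J_\delta$ be convolution with $g_{\delta t}$, and put $\kappa=(\delta t)^{-1/2}$. If $\|\psi\|_1\le1$, then $J_\delta\psi$ is $C\kappa^n$ times a $\kappa$-smooth function. For a $\kappa$-smooth function, passing between vertex values and values elsewhere in a cell costs $O(\kappa)$. Lemma~\ref{lem:weak} with $\lambda=|\xi|$ therefore gives
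\begin{equation}\label{eq:smooth}
\|R_sJ_\delta\|_{1\to\infty}+\|J_\delta R_s\|_{1\to\infty}\le C\eps\,\delta^{-(n+3)/2}\,t^{-n/2}\qquad\text{for } s\in[t/4,t].
\end{equation}
The second term is the adjoint of the first with $\xi$ replaced by $-\xi$.

\emph{A rough bound.} Fix $z$. By \eqref{eq:tv} there is $s\in[t/4,t/2]$ with $\TV(q_s(z,\cdot))\le Ct^{-1/2}$. Consequently $\|(1-J_\delta)q_s(z,\cdot)\|_1\le C\sqrt\delta$. Now decompose
\[
R_t=Q_s(1-J_\delta)Q_{t-s}+Q_sJ_\delta R_{t-s}+R_sJ_\delta G_{t-s}+G_t(J_\delta-1).
\]
At $(z,z')$, the kernels of the first and last terms are at most $C\sqrt\delta\,t^{-n/2}$ in absolute value. The two middle terms are controlled by \eqref{eq:smooth}. With $\theta=1/(n+4)$ and $\delta=\eps^{2\theta}\ge1/t$, we obtain
\[
\|R_t\|_{1\to\infty}\le C\eps^\theta t^{-n/2}.
\]
The negative part of $R_t(z,z')$ is also bounded by $g_t(z'-z-t\xi)$, and hence by the geometric mean of these two bounds. Its integral over $z'$ is thus at most $C\eps^{\theta/2}$. Moreover $|\int R_t(z,z')\,dz'|\le C\eps$, by Lemma~\ref{lem:weak} with $\varphi=1$. It follows that
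\begin{equation}\label{eq:rough}
\|R_t\|_{\infty\to\infty}\le C\eps^{\theta/2}.
\end{equation}

\emph{Passing to a power.} Let $k=2n+9$ and expand $Q_{kt}-G_{kt}=(G_t+R_t)^k-G_t^k$ into words of length $k$. By \eqref{eq:rough},
\[
\|R_t^k\|_{1\to\infty}\le\|R_t\|_{\infty\to\infty}^{k-1}\|R_t\|_{1\to\infty}\le C\eps\,t^{-n/2}.
\]
Every other word contains $R_tG_t$ or $G_tR_t$. Since $G_t$ is $J_1$ composed with a translation, \eqref{eq:smooth} bounds this factor by $C\eps t^{-n/2}$ as an operator from $L^1$ to $L^\infty$. The factors to its right are bounded on $L^1$, and those to its left are bounded on $L^\infty$. So $\|R_{kt}\|_{1\to\infty}\le C\eps t^{-n/2}$. Replacing $t$ by $t/k$ gives \eqref{eq:compare} for small $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
It suffices to treat vertices $u,v$. Indeed, moving $z$ and $z'$ within their cells changes $\log g_t(z'-z)$ by $O((1+|z-z'|)/t)=O(\eps)$, and changes the exponent in \eqref{eq:tail} by $O(1)$.

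By \eqref{eq:sup}, we have $p_t(u,v)\le Ct^{-n/2}\exp(-\xi\cdot(v-u)+C|\xi|^2t)$ for $|\xi|\le1$. Optimizing over $\xi$ gives \eqref{eq:tail}.

For \eqref{eq:llt} choose $\xi=(v-u)/t$. Then $\eps=t^{-1/2}+|\xi|^2\sqrt t$ and
\[
\frac{p_t(u,v)}{g_t(v-u)}=(2\pi t)^{n/2}q^\xi_t(u,v).
\]
Decrease $\eps_0$ so that the right-hand side of \eqref{eq:compare} is at most $\frac12e^{-2}(2\pi t)^{-n/2}$ whenever $\eps\le\eps_0$. For $\eps\le\eps_0$, the claim then follows from \eqref{eq:compare}. Let $\eps>\eps_0$.

\emph{Upper bound:} By \eqref{eq:sup}, the ratio is at most $Ce^{C\eps^2}\le e^{C'\eps^2}$.

\emph{Lower bound:} Put $k=1+\lfloor16|\xi|^4t/\eps_0^2\rfloor\le C\eps^2$ and $t_1=t/k$. Then
\[
|\xi|^2\sqrt{t_1}\le\eps_0/4\qquad\text{and}\qquad t_1^{-1/2}\le t^{-1/2}+4|\xi|^2/\eps_0\le\eps_0/2 ,
\]
provided $t\ge C$ and $|\xi|\le c$. So \eqref{eq:compare} applies at time $t_1$. It gives $q^\xi_{t_1}(z,z')\ge ct_1^{-n/2}$ whenever $|z'-z-t_1\xi|\le2\sqrt{t_1}$. In the Chapman--Kolmogorov equation, restrict the $j$-th intermediate point to the ball of radius $\sqrt{t_1}$ around $u+jt_1\xi$. This yields $q^\xi_t(u,v)\ge c^kt_1^{-n/2}\ge e^{-C\eps^2}t^{-n/2}$.
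\end{proof}

\section{Euclidean and Critical Regimes}

We return to the scaling limits of \cite{SSW}. Consider a family of tessellations, indexed by $h$, that satisfies Assumptions~\ref{ass:orth} and \ref{ass:trace} with a common $\Lambda$. Let $t=t(h)\to0$.

\begin{corollary}
Let $x,y\in\R^n$, and start the walk at $\pi(x)$.
\begin{enumerate}
\item[(a)] If $t/h\to\infty$, then $(X_{ts})_{s\in[0,1]}$ satisfies the large deviation principle of Schilder's theorem in the uniform norm. Moreover, uniformly on compact sets,
\[
-2t\log p_t(x,y)=|x-y|^2+O\big(t\log(1/t)+h^2/t^2\big).
\]
\item[(b)] If $t=\tau h$ and $|x-y|\le c\tau$, then
\[
\limsup_{h\to0}\big|2t\log p_t(x,y)+|x-y|^2\big|\le C|x-y|^4/\tau^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $t/h\to\infty$, Theorem~\ref{thm:main} gives $t\log\PP[\sup_{s\le t}|X_s-B_s|>r]\to-\infty$ for every $r>0$. The two rescaled processes are thus exponentially equivalent, and they satisfy the same large deviation principle \cite[Theorem 4.2.13]{DZ}. The heat kernel estimates follow from \eqref{eq:llt} after multiplication by $2t$.
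\end{proof}

Finally, we show that Theorem~\ref{thm:main} is sharp. The argument follows the idea of the Erd\H{o}s--R\'enyi law \cite{ER}.

\begin{proposition}\label{prop:optimal}
Consider an isoradial graph whose primal and dual edges have length at least $c_0h$. There are $c,C>0$, depending only on $c_0$, such that every coupling of $X$ and $B$ satisfies
\begin{enumerate}
\item[(a)] $\PP[\,|X_{rh}-B_{rh}|\ge r\,]\ge\frac12e^{-Cr/h}$ for all $r\ge h$,
\item[(b)] $\PP[\,\sup_{t\le T}|X_t-B_t|\ge ch\log(T/h^2)\,]\to1$ as $T/h^2\to\infty$.
\end{enumerate}
\end{proposition}

Taking $r=\tau$ in (a) shows that no coupling makes the walk and Brownian motion exponentially equivalent in the critical regime $t=\tau h$.

\begin{proof}
The degrees are bounded, and the weights $\omega_{uv}$ and $A_u$ are bounded above and below. Let $e$ be a unit vector. By \cite[Lemma 2.2]{CS}, we have $\sum_{v\sim u}\omega_{uv}(e\cdot(v-u))^2=2A_u$. Together with \eqref{eq:moments}, this shows that every vertex $u$ has a neighbour $v$ with $e\cdot(v-u)\ge c$.

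Let $r\ge1$, $K\ge2$ and $k=\lceil Kr/c\rceil$. With probability at least $e^{-Cr}(cr)^k/k!$, the walk follows $k$ such edges and makes no other jump before time $r$. Hence, for every $u$,
\[
\PP_u[e\cdot(X_r-u)\ge Kr]\ge e^{-\theta r}\ ,\qquad\theta=CK\log K\ge1 .
\]
Fix $K$ so large that $K^2/8\ge4\theta$. Then $\PP[e\cdot(B_r-B_0)\ge Kr/2]\le e^{-4\theta r}$. Subtracting the two probabilities gives (a).

For (b), take $r=(\log T)/2\theta$ and consider $\lfloor T/r\rfloor$ consecutive time windows of length $r$. Given the past of $X$, the walk advances by at least $Kr$ in a given window with probability at least $T^{-1/2}$. So this happens in some window with probability tending to one. The probability that $B$ advances by $Kr/2$ in some window is at most $T\cdot T^{-2}$. Outside these exceptional events, $|X-B|\ge Kr/4$ at an endpoint of some window.
\end{proof}

\end{document}
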